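\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[A short proof of $C^0$-continuity of the spectral norm]{A short proof of $C^0$-continuity of the spectral norm for symplectically non-aspherical manifolds}
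\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kawamoto's theorems on the $C^0$-continuity of the spectral norm for negative monotone symplectic manifolds and complex projective spaces, and on its partial $C^0$-continuity for rational and monotone symplectic manifolds. All of them follow from one estimate: if the time-one map of a Hamiltonian is $\delta$-close to the identity, then its spectral norm is within $C\delta$ of the area of a sphere whose Chern number lies between $0$ and the dimension of the manifold. In particular, each continuity statement holds with a Lipschitz bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral norm of a Hamiltonian diffeomorphism is built from the actions of periodic orbits, and the $C^0$-distance gives no direct control on these actions. Nevertheless, the spectral norm is $C^0$-continuous in many cases. This was shown by Viterbo \cite{Vit92} on $\R^{2n}$, by Seyfaddini \cite{Sey13} on closed surfaces, by Buhovsky--Humili\`ere--Seyfaddini \cite{BHS21} on symplectically aspherical manifolds and by Shelukhin \cite{Sh22a} on $\C P^n$. Kawamoto \cite{Kaw22} added negative monotone manifolds, gave a second proof for $\C P^n$, and obtained partial results for rational and monotone manifolds. In this paper we derive the four main theorems of \cite{Kaw22}, in a quantitative form, from a single estimate with a short proof.

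\subsection{Set-up}
Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. It is
\begin{itemize}
\item \emph{rational} if $\omega(\pi_2(M))=\lambda_0\Z$ with $\lambda_0>0$;
\item \emph{monotone}, respectively \emph{negative monotone}, if $\omega=\lambda c_1$ on $\pi_2(M)$ with $\lambda>0$, respectively $\lambda<0$.
\end{itemize}
The minimal Chern number $N_M>0$ is given by $c_1(\pi_2(M))=N_M\Z$. In the monotone case $\lambda=\lambda_0/N_M$.

A Hamiltonian is a smooth function $H\colon[0,1]\times M\to\R$. Its flow $\phi_H^t$ integrates the vector field determined by $\omega(X_{H_t},\cdot)=-dH_t$, and $\phi_H:=\phi_H^1$. The flows $(\phi_H^t)^{-1}$ and $\phi_H^t\phi_G^t$ are generated by
\[
\ovl H_t:=-H_t\circ\phi_H^t,\qquad (H\#G)_t:=H_t+G_t\circ(\phi_H^t)^{-1}.
\]

\subsection{$C^0$-topology}
Fix a Riemannian distance $d$ on $M$ and put $d_{C^0}(\phi,\psi):=\max_x d(\phi(x),\psi(x))$. This distance is right-invariant. We write $\ovl{\Ham}(M,\omega)$ for the closure of $\Ham(M,\omega)$ in the homeomorphism group of $M$. Below, $C$ and $\delta_0$ are positive constants depending only on $(M,\omega,d)$.

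\subsection{Spectral norms}
Fix a ground field $\K$, and let $c(H,a)$ be the spectral invariant of $H$ and a non-zero quantum homology class $a$ (see Section \ref{sec:prelim}). The spectral norms of a Hamiltonian and of a Hamiltonian diffeomorphism are
\[
\gamma(H):=c(H,[M])+c(\ovl H,[M]),\qquad \gamma(\phi):=\inf_{\phi_H=\phi}\gamma(H).
\]
We say that $\gamma$ is \emph{$C^0$-Lipschitz at small scales} if there are $C,\delta_0$ such that
\[
|\gamma(\phi)-\gamma(\psi)|\leq C\,d_{C^0}(\phi,\psi)
\]
for all $\phi,\psi\in\Ham(M,\omega)$ with $d_{C^0}(\phi,\psi)<\delta_0$. Such a function is uniformly continuous, so it is $C^0$-continuous and extends continuously to $\ovl{\Ham}(M,\omega)$.

\subsection{Main results}
The next four theorems are those of \cite[Section 1.4]{Kaw22}, with a linear bound in place of each $\varepsilon$--$\delta$ statement.

\begin{theo}\label{thm:rational}
Let $(M,\omega)$ be rational. There are $C,\delta_0$ such that $d_{C^0}(\id,\phi_H)<\delta_0$ implies
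\[
\dist(\gamma(H),\lambda_0\Z)\leq C\,d_{C^0}(\id,\phi_H).
\]
The same bound holds for $c(H,a)+c(\ovl H,b)$ in place of $\gamma(H)$, for all non-zero $a,b\in H_*(M;\K)$.
\end{theo}

\begin{theo}\label{thm:cpn}
Let $(M,\omega)=(\C P^n,\omega_{FS})$.
\begin{enumerate}
\item Every $\phi\in\Ham(M,\omega)$ satisfies $\gamma(\phi)\leq\frac{n}{n+1}\lambda_0$.
\item $\gamma$ is $C^0$-Lipschitz at small scales.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm:monotone}
Let $(M,\omega)$ be monotone.
\begin{enumerate}
\item There are $C,\delta_0$ such that $d_{C^0}(\id,\phi_H)<\delta_0$ implies
\[
\gamma(H)\leq\frac{2n}{N_M}\lambda_0+C\,d_{C^0}(\id,\phi_H).
\]
\item If $N_M>2n$, then $\gamma$ is $C^0$-Lipschitz at small scales.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm:negative}
Let $(M,\omega)$ be negative monotone.
\begin{enumerate}
\item There are $C,\delta_0$ such that $d_{C^0}(\id,\phi_H)<\delta_0$ implies
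\[
\gamma(H)\leq C\,d_{C^0}(\id,\phi_H).
\]
Moreover, for every $H$ the number $\gamma(H)$ depends only on $\phi_H$.
\item $\gamma$ is $C^0$-Lipschitz at small scales.
\end{enumerate}
\end{theo}

They are consequences of the following estimate, which assumes neither rationality nor monotonicity.

\begin{theo}\label{thm:main}
Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. There are $C,\delta_0$ with the following property. Let $0<\delta\leq\delta_0$, let $d_{C^0}(\id,\phi_H)\leq\delta$, and let $a,b\in H_*(M;\K)$ be non-zero homogeneous classes. Then some $A\in\pi_2(M)$ satisfies
\[
|c(H,a)+c(\ovl H,b)-\omega(A)|\leq C\delta,\qquad 0\leq\deg a+\deg b-2c_1(A)\leq4n.
\]
In particular, some $A\in\pi_2(M)$ satisfies
\begin{equation}\label{eq:main}
|\gamma(H)-\omega(A)|\leq C\delta,\qquad 0\leq c_1(A)\leq2n.
\end{equation}
\end{theo}

\begin{remark}
\begin{enumerate}
\item Our proof of Theorem \ref{thm:negative} only uses $\lambda\leq0$, so it includes the symplectically aspherical case of \cite{BHS21}.
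\item Linear bounds were known for Hamiltonians vanishing on a fixed open set \cite{Sey12}, and for special manifolds such as tori, through Shelukhin's work on Viterbo's conjecture \cite{Sh22a,Sh22b}. To our knowledge they are new in the present generality.
\end{enumerate}
\end{remark}

\subsection{Comparison with earlier proofs}
We take two geometric devices from earlier work. The first, due to Buhovsky--Humili\`ere--Seyfaddini \cite[Section 4]{BHS21}, is to pass to $\phi\times\phi^{-1}$ on $M\times M$ and to correct it by a commutator with a Hamiltonian diffeomorphism $S$ that swaps the two factors on a ball. The second, due to Seyfaddini \cite{Sey12,Sey13}, is to perturb by a Morse function whose critical points lie in a given ball, and then to compare actions with indices. Both are also used in \cite{Kaw22}. The simplification comes from two changes.

\emph{The swap need not be small.} In \cite{BHS21,Kaw22} the commutator is made small by shrinking the support of $S$ and applying the energy--capacity inequality. The ball, the swap and the Morse function then all depend on $\varepsilon$, and $\delta$ results from a chain of successive choices. We fix them once. If $Q$ generates $S$, then the commutator of $S$ with a symplectomorphism $\Phi$ is generated by a Hamiltonian of size $\max|Q-Q\circ\Phi|$. This formula is standard in Hofer geometry (see for instance \cite[Section 3]{EPZ07}). Since $Q$ is Lipschitz, the commutator is small merely because $\Phi$ is $C^0$-small.

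\emph{The relevant orbit cancels itself.} We run the flows one after another instead of multiplying them. Each periodic orbit then follows a trajectory of $H$ forwards in one factor and \emph{the same} trajectory backwards in the other, so its action and index can be read off directly. In \cite{Kaw22} the rational case is handled by choosing a fixed point of $\phi$, moving it to the centre of the ball by a conjugation with bounded derivative, and transporting actions across the ball. The (negative) monotone case has a separate argument, through a proposition on maps that fix an open set. None of these steps is needed here.

As a result, Theorem \ref{thm:main} uses only the four properties in Proposition \ref{prop:spec}. It does not use displacement energy, conjugation invariance or the triangle inequality. For Theorem \ref{thm:cpn} (1), which is due to Kislev--Shelukhin \cite{KS21}, we reproduce the averaging argument of \cite{Kaw22} without claiming any change.

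\subsection{Application: the displaced disks problem}
The applications in \cite{Kaw22} to barcodes, to the $C^0$-Arnold conjecture and to displaced disks are derived there from the theorems above. The linear bound makes the last one quantitative.

\begin{corol}\label{cor:disks}
Let $(M,\omega)$ be negative monotone or $(\C P^n,\omega_{FS})$. There are $C,\delta_0$ such that every $\phi\in\ovl{\Ham}(M,\omega)$ which displaces a symplectically embedded closed ball of radius $r$ satisfies $d_{C^0}(\id,\phi)\geq\min\{\delta_0,\pi r^2/C\}$.
\end{corol}

\section{Preliminaries}\label{sec:prelim}
This section fixes conventions and states the results that we quote. A general reference is \cite{MS12}.

\subsection{Hamiltonian Floer theory}
Let $K$ be a Hamiltonian on a closed symplectic manifold $(X^{2m},\Omega)$. It is \emph{non-degenerate} if $1$ is not an eigenvalue of $d\phi_K$ at any fixed point. A contractible $1$-periodic orbit $o$ with a capping disc $w$ has action
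\[
\mathcal A_K(o,w):=\int_0^1K_t(o(t))\,dt-\int w^*\Omega.
\]
Its Conley--Zehnder index $\mu_{CZ}(o,w)$ is the index of the linearized flow, written in a symplectic trivialization of $w^*TX$. It depends only on the homotopy class of this path of matrices with fixed endpoints. We normalize it so that a critical point of a $C^2$-small Morse function, with the constant capping, has its Morse index. For $A\in\pi_2(X)$,
\begin{equation}\label{eq:recap}
\mathcal A_K(o,w\#A)=\mathcal A_K(o,w)-\Omega(A),\qquad
\mu_{CZ}(o,w\#A)=\mu_{CZ}(o,w)-2c_1(A).
\end{equation}

The \emph{concatenation} of several Hamiltonians runs their flows one after another, each reparametrized to be stationary near its ends. In the universal cover $\wt{\Ham}(X,\Omega)$ it represents the product of these flows, with the first one on the right. The \emph{mean} $\int_0^1\int_XK_t\,\Omega^m\,dt$ is additive under concatenation and under $\#$.

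\subsection{Hamiltonian spectral invariants}
For non-degenerate $K$ and $0\neq a\in QH_*(X;\K)$, the number $c(K,a)$ is the infimum of the action levels of the Floer cycles that represent the image of $a$ under the PSS isomorphism. It extends to all $K$ by continuity \cite{Sch00,Oh05}. Since the Floer complex is graded, $c(K,a)$ is the maximum of the spectral invariants of the non-zero homogeneous components of $a$.

\begin{prop}\label{prop:spec}
Let $a,b$ be non-zero homogeneous classes.
\begin{enumerate}
\item \emph{(Continuity \cite{Oh05}.)} $|c(K,a)-c(K',a)|\leq\max|K-K'|$.
\item \emph{(Homotopy invariance \cite{Oh05}.)} If $K$ and $K'$ have the same mean and define the same element of $\wt{\Ham}$, then $c(K,a)=c(K',a)$.
\item \emph{(Spectrality \cite{Oh05,Ush08}.)} If $K$ is non-degenerate, then $c(K,a)$ is the action of a capped orbit of index $\deg a$.
\item \emph{(Product formula \cite[Theorem 5.1]{EP09}.)} On a product of two manifolds, the Hamiltonian $(H\oplus G)_t(x,y):=H_t(x)+G_t(y)$ satisfies
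\[
c(H\oplus G,a\otimes b)=c(H,a)+c(G,b).
\]
\end{enumerate}
\end{prop}

To pass from the identity to other diffeomorphisms, we also use the standard properties
\begin{equation}\label{eq:norm}
\gamma(0)=0,\qquad\gamma(\ovl H)=\gamma(H)\geq0,\qquad\gamma(H\#G)\leq\gamma(H)+\gamma(G).
\end{equation}

\begin{remark}
Our foundational conventions are those of \cite{Kaw22}. Floer theory is used on $M$ and on $M\times M$, and $\K$ has characteristic zero whenever virtual techniques are required. For monotone $M$ the field is arbitrary. Remarks in \cite{Kaw22} also consider ground rings that are not fields. We make no claim for those, because the product formula, on which both proofs rely, is a statement over fields.
\end{remark}

\subsection{Quantum homology and Seidel elements of $\C P^n$}
The following facts are needed only for Theorem \ref{thm:cpn}. Let $h\in QH_{2n-2}(\C P^n;\K)$ be the hyperplane class. Its quantum powers satisfy $h^0=[\C P^n]$ and $h^n=[pt]$, and $h^{n+1}$ is the fundamental class times the Novikov variable of a line.

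\begin{prop}[\cite{Sei97,EP03,MS12}]\label{prop:cpn}
Let $H$ be a Hamiltonian on $\C P^n$.
\begin{enumerate}
\item $c(H,h^{j+n+1})=c(H,h^j)-\lambda_0$ for all $j\geq0$.
\item \emph{(Duality.)} $c(\ovl H,[\C P^n])=-c(H,[pt])$.
\item \emph{(Seidel action.)} There is $H'$ with $\phi_{H'}=\phi_H$ and $c(H',a)=c(H,h*a)$ for all $a\neq0$.
\end{enumerate}
\end{prop}

In (3), one composes the flow of $H$ with the suitably oriented loop that rotates one homogeneous coordinate, and adds a constant to the resulting Hamiltonian.

\section{Proofs}
We first deduce Theorems \ref{thm:rational}, \ref{thm:monotone} and \ref{thm:negative} from Theorem \ref{thm:main}. We then prove Theorem \ref{thm:main}, and treat $\C P^n$ last.

\subsection{Proofs of Theorems \ref{thm:rational}, \ref{thm:monotone} and \ref{thm:negative}}

\begin{lemma}\label{lem:lip}
If $\gamma(\phi)\leq C\,d_{C^0}(\id,\phi)$ whenever $d_{C^0}(\id,\phi)<\delta_0$, then $\gamma$ is $C^0$-Lipschitz at small scales.
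\end{lemma}

\begin{proof}
By \eqref{eq:norm} we have $|\gamma(\phi)-\gamma(\psi)|\leq\gamma(\phi\psi^{-1})$. By right-invariance, $d_{C^0}(\id,\phi\psi^{-1})=d_{C^0}(\phi,\psi)$.
\end{proof}

In the next three proofs, we apply Theorem \ref{thm:main} with $d_{C^0}(\id,\phi_H)<\delta\leq\delta_0$ and then let $\delta$ decrease to $d_{C^0}(\id,\phi_H)$.

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Replace $a$ and $b$ by homogeneous components with the same spectral invariants, and note that $\omega(A)\in\lambda_0\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
In \eqref{eq:main} we have $\omega(A)=\lambda c_1(A)\leq2n\lambda_0/N_M$, which gives (1). If $N_M>2n$, then $c_1(A)=0$. Hence $\omega(A)=0$, and Lemma \ref{lem:lip} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
In \eqref{eq:main} we have $\omega(A)=\lambda c_1(A)\leq0$. This gives the inequality in (1), and Lemma \ref{lem:lip} gives (2). If $\phi_H=\phi_G$, the same inequality shows that $\gamma(\ovl H\#G)=0$, so $\gamma(H)=\gamma(G)$ by \eqref{eq:norm}.
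\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Give $X:=M\times M$ the form $\omega\oplus\omega$ and the product metric. We begin by choosing two functions $Q,F$ on $X$, independently of $H$ and $\delta$.

Identify a Darboux chart of $M$ with a ball $B\subset\C^n$ centred at $0$. Let $V\Subset U\Subset B\times B$ be two open round balls of $\C^{2n}$ centred at $0$. Choose a smooth function $Q$ on $X$ with
\[
Q(x,y)=\tfrac{\pi}{4}|x-y|^2\quad\text{on }U.
\]
The flow of this quadratic form is the unitary flow $R^t$ that keeps $x+y$ fixed and multiplies $x-y$ by $e^{i\pi t}$. It preserves $U$ and $V$. Hence $\phi_Q^t=R^t$ on $U$, and $S:=\phi_Q$ satisfies
\[
S(x,y)=S^{-1}(x,y)=(y,x)\quad\text{on }U.
\]

Choose a Morse function $F$ on $X$ with $\Crit(F)\subset V$. It exists because any finite subset of $X$ can be moved into $V$ by a diffeomorphism. Multiplying $F$ by a small positive constant, we may assume that for some $\kappa>0$ and all $0<\eta\leq1$:
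\begin{itemize}
\item[(a)] the fixed points of $\phi_{\eta F}$ are the critical points $z$ of $F$; they are non-degenerate, and with constant cappings their indices are the Morse indices $i(z)\in[0,4n]$;
\item[(b)] $d(z,\phi_{\eta F}(z))\geq\kappa\eta$ for all $z\notin V$.
\end{itemize}
Property (b) holds because the Hamiltonian vector field of $F$ has no zero on the compact set $X\setminus V$.

Put $L:=1+\Lip(S^{-1})$, and choose $\delta_0>0$ smaller than both $\kappa/(2L)$ and $\dist(\ovl V,X\setminus U)$.

Now let $\delta$ and $H$ be as in the theorem. Write $\phi:=\phi_H$, and set
\[
\eta:=2L\delta/\kappa\leq1,\qquad f:=\phi_{\eta F},\qquad\Phi_1:=\phi\times\id,\qquad\Phi_2:=\id\times\phi.
\]
The Hamiltonian $H^-_t:=-H_{1-t}$ generates the reversed path $\phi_H^{1-t}\phi^{-1}$. Let $K$ be the concatenation of
\begin{equation}\label{eq:five}
\eta F,\qquad Q,\qquad H\oplus0,\qquad-Q,\qquad0\oplus H^-,
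\end{equation}
in this order. Its time-one map is
\[
\phi_K=\Theta f,\qquad\text{where }\Theta:=\Phi_2^{-1}S^{-1}\Phi_1S.
\]
We shall compute $c(K,a\otimes b)$ in two ways.

\medskip
\noindent$\bullet$ \textsc{Step 1:} Comparison with the spectral invariants of $H$.

\begin{claim}\label{claim:compare}
$|c(K,a\otimes b)-c(H,a)-c(\ovl H,b)|\leq\Lip(Q)\,\delta+\eta\max|F|$.
\end{claim}

\begin{proof}
Use tildes for the lifts to $\wt{\Ham}(X)$ given by the flows. Then $K$ represents
\[
\wt\Phi_2^{-1}\wt S^{-1}\wt\Phi_1\wt S\wt f
=\bigl(\wt\Phi_2^{-1}\wt\Phi_1\bigr)\cdot\bigl((\wt\Phi_1^{-1}\wt S\wt\Phi_1)^{-1}\wt S\bigr)\cdot\wt f.
\]
The first factor is generated by $H\oplus\ovl H$. The conjugate $\wt\Phi_1^{-1}\wt S\wt\Phi_1$ is represented by the path $\Phi_1^{-1}\phi_Q^t\Phi_1$, which is the flow of $Q\circ\Phi_1$. So the second factor is generated by
\[
G_t:=(\ovl{Q\circ\Phi_1}\#Q)_t=(Q-Q\circ\Phi_1)\circ\phi^t_{Q\circ\Phi_1},
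\]
and $\max|G|\leq\Lip(Q)\,\delta$ because $\Phi_1$ moves points by at most $\delta$.

Thus $K$ and $K':=(H\oplus\ovl H)\#G\#\eta F$ define the same element of $\wt{\Ham}(X)$. Both have the same mean as $\eta F$. Moreover,
\[
\max|K'-H\oplus\ovl H|\leq\Lip(Q)\,\delta+\eta\max|F|.
\]
The claim follows from Proposition \ref{prop:spec} (2), (1) and (4).
\end{proof}

\noindent$\bullet$ \textsc{Step 2:} The fixed points.

\begin{claim}\label{claim:fix}
The fixed points of $\phi_K$ are the critical points of $F$, and $K$ is non-degenerate.
\end{claim}

\begin{proof}
For $(x,y)\in V$, the point $(\phi(y),x)$ lies in $U$ by the choice of $\delta_0$. So the four factors of $\Theta$ act as
\begin{equation}\label{eq:square}
(x,y)\mapsto(y,x)\mapsto(\phi(y),x)\mapsto(x,\phi(y))\mapsto(x,y),
\end{equation}
and $\Theta=\id$ on $V$. On all of $X$ we have
\[
d_{C^0}(\id,\Theta)\leq d_{C^0}(\id,\Phi_2^{-1})+d_{C^0}(\id,S^{-1}\Phi_1S)\leq L\delta.
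\]
Suppose that $\Theta f(z)=z$. Then $d(z,f(z))\leq L\delta<\kappa\eta$, so $z\in V$ by (b). Hence $f(z)=\Theta^{-1}(z)=z$, and $z\in\Crit(F)$ by (a). Conversely, $\phi_K=f$ near each critical point of $F$, so each is a non-degenerate fixed point.
\end{proof}

\noindent$\bullet$ \textsc{Step 3:} Their actions and indices.

\begin{claim}\label{claim:orbit}
If the orbit of $K$ through $z\in\Crit(F)$ is contractible, then it has a capping with action $\eta F(z)$ and index $i(z)$.
\end{claim}

\begin{proof}
Write $z=(x,y)$ and $\alpha(t):=\phi_H^t(y)$. The orbit rests at $z$ during the first stage of \eqref{eq:five}. It then visits the points \eqref{eq:square} along the four arcs
\begin{equation}\label{eq:arcs}
R^t(x,y),\qquad(\alpha(t),x),\qquad R^{-t}(\phi(y),x),\qquad(x,\alpha(1-t)),
\end{equation}
of which the first and third lie in $U$.

\emph{The capping.} Close up $\alpha$ to a loop $\ell$ in $M$, using the radial segments of $B$ from $\phi(y)$ to $0$ and from $0$ to $y$. The first projection of the orbit is homotopic to $\ell$, so $\ell$ bounds a disc $D$. Cap the first projection by $D$, together with the cones with vertex $0$ over its remaining arcs, which lie in $B$. Cap the second projection in the same way, using $D$ with the opposite orientation. The two discs define a capping $w$ in $X$.

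\emph{The action.} The integrals of $H$ and $H^-$ along the second and fourth arcs cancel, and so do the areas of the two copies of $D$. Let $\theta=\frac12\sum(p_j\,dq_j-q_j\,dp_j)$ be the standard primitive of the symplectic form of $\C^{2n}$. It vanishes on radial segments, so the total area of the cones is the integral of $\theta$ along the first and third arcs. Since $Q$ is quadratic on $U$, Euler's identity gives $\theta(X_Q)=Q$ there. This area therefore cancels the integrals of $Q$ and $-Q$ along those arcs. Only $\eta F(z)$ remains.

\emph{The index.} Trivialize $TM$ by the Darboux frame over the cones. The two radial segments form a single arc of $\partial D$, so this frame extends to a symplectic trivialization over $D$. Use the same extension for both copies of $D$. This trivializes $w^*TX$. Let $P_t$ be the matrix of $d\phi_H^t(y)$ in the trivialization along $\alpha$; thus $P_0=I$. Since $R^1$ is the swap, $(P_t\oplus I)R^1=R^1(I\oplus P_t)$. Hence the linearization of the last four stages of \eqref{eq:five}, along \eqref{eq:arcs}, consists of the paths
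\[
R^t,\qquad R^1(I\oplus P_t),\qquad R^{1-t}(I\oplus P_1),\qquad I\oplus P_{1-t}.
\]
These form the boundary of the square $(u,t)\mapsto R^u(I\oplus P_t)$, $0\leq u,t\leq1$, and so a contractible loop in $\mathrm{Sp}(4n)$. The linearized flow of $K$ is therefore homotopic, with fixed endpoints, to that of $\eta F$ at $z$. By (a), its index is $i(z)$.
\end{proof}

\noindent$\bullet$ \textsc{Step 4:} Conclusion.

By Claim \ref{claim:fix} and spectrality, $c(K,a\otimes b)$ is the action of a capped orbit of index $\deg a+\deg b$ through some $z\in\Crit(F)$. Its capping differs from that of Claim \ref{claim:orbit} by a class $(A_1,A_2)\in\pi_2(M)\oplus\pi_2(M)$. With $A:=-(A_1+A_2)$, formula \eqref{eq:recap} gives
\[
c(K,a\otimes b)=\eta F(z)+\omega(A),\qquad\deg a+\deg b=i(z)+2c_1(A).
\]
As $0\leq i(z)\leq4n$, the second equality is the required bound on $c_1(A)$. The first equality and Claim \ref{claim:compare} give
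\[
|c(H,a)+c(\ovl H,b)-\omega(A)|\leq C\delta,\qquad C:=\Lip(Q)+\frac{4L}{\kappa}\max|F|.
\]
Taking $a=b=[M]$ gives \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{thm:cpn}}
Let $\phi=\phi_H$ and put $c_j:=c(H,h^j)$. Applying Proposition \ref{prop:cpn} (3) $j$ times, and then Proposition \ref{prop:cpn} (2), we obtain Hamiltonians $H^{(j)}$ that generate $\phi$ and satisfy $\gamma(H^{(j)})=c_j-c_{j+n}$. By Proposition \ref{prop:cpn} (1),
\[
\sum_{j=0}^n\gamma(H^{(j)})=\sum_{j=0}^nc_j-c_n-\sum_{j=0}^{n-1}(c_j-\lambda_0)=n\lambda_0.
\]
So $\gamma(H^{(j)})\leq\frac{n}{n+1}\lambda_0$ for some $j$, which proves (1).

Take $C,\delta_0$ from Theorem \ref{thm:rational}, and decrease $\delta_0$ so that $C\delta_0<\lambda_0/(n+1)$. If $d_{C^0}(\id,\phi)<\delta_0$, then $\gamma(H^{(j)})$ lies within $C\,d_{C^0}(\id,\phi)$ of a multiple of $\lambda_0$. This multiple is smaller than $\lambda_0$, so it is not positive. Hence $\gamma(\phi)\leq\gamma(H^{(j)})\leq C\,d_{C^0}(\id,\phi)$, and Lemma \ref{lem:lip} gives (2). \qed

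\section{Proof of the application}

\begin{proof}[Proof of Corollary \ref{cor:disks}]
Take $C,\delta_0$ from Theorem \ref{thm:negative} (2) or Theorem \ref{thm:cpn} (2), and assume that $d_{C^0}(\id,\phi)<\delta_0$. Let $\phi_k\in\Ham(M,\omega)$ converge to $\phi$. Since the ball is compact, $\phi_k$ displaces it for large $k$. By Usher's inequality \cite{Ush10}, a Hamiltonian diffeomorphism that displaces a symplectic ball of radius $r$ has spectral norm at least $\pi r^2$. Thus $\pi r^2\leq\gamma(\phi_k)\leq C\,d_{C^0}(\id,\phi_k)$ for large $k$, and we pass to the limit.
\end{proof}

\end{document}
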